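# The Shelah Class is Ackermann-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shelah class consists of the first-order sentences with prefix $\exists^*\forall\exists^*$ that use equality, arbitrary relations and one unary function. Shelah proved it decidable in 1977. We determine its complexity: satisfiability and finite satisfiability are both ACKERMANN-complete, so neither is primitive recursive. Hardness holds with one leading existential quantifier and relations of arity at most two. Without leading existential quantifiers, both problems are 2EXPTIME-complete. Both upper bounds come from one construction, which makes the relations of a model monadic and then searches for such a model with an EU-automaton, the arbitrary-arity tree automaton of Laroussinie and Markey.

## 1. Introduction

**The classical decision problem.** When fragments of first-order logic are classified by quantifier prefix and vocabulary, there are seven maximal decidable standard classes [BGG97]. Five of them have the finite model property and are decidable in NEXPTIME. The sixth, the Rabin class, has unary predicates, equality and one unary function. Its complexity is non-elementary but primitive recursive [Rab69, BGG97].

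**The Shelah class.** The seventh class is $[\exists^*\forall\exists^*,\mathit{all},(1)]_=$. Shelah proved that its satisfiability and finite satisfiability problems are decidable [She77]. To our knowledge their complexity has remained open. We know of no published upper bound, and the best lower bound we know is the NEXPTIME-hardness of the function-free fragment [KV90].

**Tree automata.** The preimages under a unary function form unordered trees of unrestricted arity. Laroussinie and Markey [LM24] introduced *EU-automata* to study quantified CTL on such trees. A transition lists a multiset $E$ of states that must occur among the children, and a set $U$ of states allowed on the other children. The automaton can thus be built and measured without knowing the arity, and $U$ can be discarded when testing emptiness. This suits a $\forall\exists^*$ sentence: a few children of a node supply all the witnesses needed there, and the others only use them.

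**Our contribution.** We show that a satisfiable sentence of the Shelah class has a model whose relations are described by boundedly many unary predicates (Section 3). The bound is Ackermannian in general, and exponential when there are no constants. We recognise such models with EU-automata at the cost of one further exponential (Section 4).

Both resulting algorithms are optimal. With one constant, the children of a node can be made to enumerate a segment of Ackermannian length, which gives ACKERMANN-completeness (Theorem 5.3). In particular, there is no primitive recursive reduction from the Shelah class to the Rabin class. For the prefix $\forall\exists^*$ we obtain 2EXPTIME-completeness (Theorem 6.1).

## 2. Definitions

### 2.1. Sentences and patterns

We replace the leading existential variables with constants and consider a sentence $\varphi=\forall x\exists\bar y.\,\psi$, with $\psi$ quantifier-free. The function symbol is $f$, and relations have positive arity. Let $n\ge2$ bound the length of $\varphi$.

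An *algebra* is a non-empty set with an interpretation of $f$ and of the constants. *Distances* and *components* refer to the undirected graph with edges $\{a,f(a)\}$. Thus $a$ and $a'$ are within distance $r$ if and only if $f^i(a)=f^j(a')$ for some $i+j\le r$.

A *pattern* $p$ consists of:

- a set $V_p\subseteq\{1,\dots,n\}$ of *positions*, with a distinguished position $x_p$ and a position for each constant;
- a partial map $f_p\colon V_p\to V_p$;
- a consistent set of at most $n$ relational literals over $V_p$.

An *embedding* of $p$ into a structure is an injective map on $V_p$ that preserves the constants and $f_p$ and makes the literals true. The component of $x_p$ in the graph of $f_p$ is the *main component*.

**Lemma 2.1.** *One can compute in time $2^{\mathrm{poly}(n)}$ a set $\mathcal P$ of patterns such that a structure satisfies $\varphi$ if and only if each of its elements is the image of $x_p$ under an embedding of some $p\in\mathcal P$.*

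*Proof.* An assignment of $x,\bar y$ yields a pattern. Its positions are the subterms of $\psi$, together with $x$, modulo equality of values. Its map sends $u$ to $f(u)$ whenever the latter is a subterm, and its literals record the relational atoms of $\psi$. These data determine the truth value of $\psi$. Keep those for which it is true. ∎

Such an embedding is a *witness* for the element.

### 2.2. Fast-growing functions

Let $F_0(x)=x+1$ and $F_{j+1}(x)=F_j^{x+1}(x)$, where the exponent denotes iteration. These functions are monotone in $j$ and $x$. We have $F_2(x)\ge2^x$ and $F_{j+1}(1)\ge F_j(j+2)$. Put $F_\omega(x)=F_{x+1}(x)$. ACKERMANN is the class of problems decidable in time $F_\omega(g(n))$ for some primitive recursive $g$. Completeness is under primitive recursive reductions [Sch16].

### 2.3. Automata over trees of arbitrary arity

Trees are rooted and unordered, and a node may have infinitely many children. An *EU-pair* over a set $Q$ is a pair $\langle E;U\rangle$, where $E$ is a finite multiset over $Q$ and $U\subseteq Q$. A multiset *satisfies* it if it consists of $E$ together with any number of elements of $U$.

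We only need non-alternating Büchi automata. An *EU-automaton* has a finite set $Q$ of states, sets of initial and accepting states, and a finite set $\delta(q,\lambda)$ of EU-pairs for each state $q$ and label $\lambda$. A *run* assigns states to nodes, with an initial state at the root. At a node with state $q$ and label $\lambda$, the states of the children must satisfy a pair in $\delta(q,\lambda)$. The run *accepts* if every infinite branch has infinitely many accepting states.

The next lemma is the emptiness argument of [LM24], which does not depend on the arity being finite.

**Lemma 2.2.** *Emptiness of an explicitly given EU-automaton is decidable in polynomial time. A non-empty automaton with no accepting states accepts a finite tree.*

*Proof.* Consider the Büchi game in which Player 0, at $q$, picks $\lambda$ and $\langle E;U\rangle\in\delta(q,\lambda)$, and Player 1 picks a state of $E$. A player who cannot move loses. An accepting run gives Player 0 a winning strategy from an initial state. Conversely, a winning strategy unfolds into an accepted tree in which the children of each node are exactly those listed by $E$. If there are no accepting states, this tree is finite by Kőnig's lemma. ∎

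### 2.4. Related work

The plan of reducing to a monadic problem is that of Shelah's proof [She77, BGG97]. Our reduction uses the sunflower argument of Erdős and Rado [ER60]. It uses random relations to supply witnesses, as Gurevich and Shelah did for the Gödel class [GS83]. Its length is bounded by the usual analysis of controlled descending sequences [FFSS11].

EU-pairs correspond to the basic formulas of Walukiewicz [Wal02]. We combine them with the breakpoint construction of [MH84]. Checking large counters by means of smaller ones goes back to Stockmeyer [Sto74]. The lower bound of Section 6 adapts Grädel's bound for the guarded fragment [Grä99].

## 3. Operations on models

The *shape* of a tuple $\bar b$ is the set of equalities $f^i(b_j)=f^{i'}(b_{j'})$, with $i,i'\le n$, that it satisfies.

**Definition 3.1.** A structure $B$ is *$m$-plain* if there are a colouring $\chi\colon B\to C$ with $|C|\le m$, a set $P_{R,\bar c}\subseteq B$ for each relation $R$ and colour tuple $\bar c$ of the same arity, and a *rule* as follows. Given $R$, the tuple $\bar c=\chi(\bar b)$ and the shape of $\bar b$, the rule returns either the truth value of $R(\bar b)$, or an index $j$ such that $R(\bar b)$ holds exactly when $b_j\in P_{R,\bar c}$.

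Fix a model $A$ of $\varphi$ and one witness for each of its elements. In this section, "witness" refers to these fixed ones. We transform $A$ into a plain model.

### 3.1. Rigid elements

An element is *rigid* if it lies on a cycle of $f$, or equals $f^i(c)$ for a constant $c$ and some $i\ge0$. The rigid elements are closed under $f$. They are the elements we will not duplicate. We add to the pattern of each witness the information of which positions have rigid images, and call those positions rigid.

An element has at most $n+1$ rigid preimages: one on a cycle, and one more for each constant. Hence at most $\beta=(2n+1)^2(n+1)^{2n}$ rigid elements lie within distance $2n$ of any element.

Let $W_r(a)$ consist of $a,f(a),\dots,f^r(a)$ and the rigid elements within distance $r$ of $a$.

**Lemma 3.2.** *There is a colouring of $A$ with $4\beta+1$ colours that is injective on every $W_n(a)$.*

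*Proof.* Draw an arc from $a$ to each other element of $W_{2n}(a)$. Out-degrees are at most $2\beta$, so every finite subgraph has a vertex of degree at most $4\beta$. Greedy colouring and compactness give a proper colouring with $4\beta+1$ colours. Any two distinct elements of $W_n(a)$ are joined by an arc. ∎

Fix $\mu_0=2^{\mathrm{poly}(n)}$ larger than $2^{12}$, $2^n$, $100n$, $\beta$ and twice the number of patterns with their rigidity information.

### 3.2. Selecting kernels

A *kernel* is a pair $(p,\kappa)$, where $\kappa$ is a partial map on the rigid positions of $p$ that is extended by some witness with pattern $p$. The rigid positions outside $\operatorname{dom}\kappa$ are *free*. Their image under such a witness is its *petal*. The kernel is *$t$-rich* if it is extended by witnesses $h_1,\dots,h_t$ with pairwise disjoint petals. We allow repetitions, so a kernel without free positions is always rich.

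We need kernels whose richness exceeds their own number. This is the source of the Ackermannian bound.

**Lemma 3.3.** *There are a number $\mu$ with $\mu_0\le\mu\le F_{4n+2}(\mu_0)$ and sets $\mathcal K_0,\mathcal K_1$ of $\mu^7$-rich kernels, with $|\mathcal K_0|+|\mathcal K_1|\le\mu$, that have the following properties. Here $K_0$ is the union of the ranges of the kernels in $\mathcal K_0$.*

1. *Every witness extends a kernel in $\mathcal K_0$.*
2. *Every witness $h$ extends a kernel in $\mathcal K_1$ whose domain contains $h^{-1}(K_0)$.*

*Proof.* Start with $\mu=\mu_0$, and let both sets consist of all kernels with empty domain. As long as some $(p,\kappa)$ in one of the sets is not $\mu^7$-rich, perform the following step.

Take a maximal family of witnesses extending $(p,\kappa)$ with pairwise disjoint petals, and let $Z$ be the union of these petals. Then $|Z|<n\mu^7$, and every witness extending $(p,\kappa)$ maps a free position into $Z$. Replace $(p,\kappa)$ with all kernels that extend it by one position with value in $Z$. If this happened in $\mathcal K_0$, also replace $\mathcal K_1$ with the set of all kernels whose range lies in the new $K_0$. Finally replace $\mu$ with $2^\mu$.

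Each step preserves (1) and (2). It leaves at most
$$\mu^9+\mu(n\mu^9+1)^n\le\mu^{10n+2}\le2^\mu$$
kernels, so it also preserves the size bound.

The *rank* of a kernel is its number of free positions, increased by $n$ if it is in $\mathcal K_0$. Each step removes a kernel of rank between $1$ and $2n$, and creates only kernels of lower rank. We claim that a sequence of steps of rank at most $r$ takes $\mu$ to at most $F_{2r+2}(\mu)$.

This is clear for $r=0$. For $r\ge1$ there are at most $\mu$ steps of rank $r$, separating at most $\mu+1$ stretches of lower rank. The effect of each such step or stretch is bounded by $F_{2r}$. The final value is therefore at most
$$F_{2r}^{2\mu+1}(\mu)\le F_{2r+1}(F_{2r+1}(\mu))\le F_{2r+2}(\mu).$$
Since $\mu$ increases at every step, the process terminates within the stated bound. ∎

Let $t=\mu^7$. For each selected kernel, fix witnesses $h_1,\dots,h_t$ showing that it is rich. Let $K_1\supseteq K_0$ be the union of the ranges of the kernels in both sets.

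### 3.3. Construction of the plain model

Refine the colouring of Lemma 3.2 into a colouring $\gamma$. Give a private colour to each element of $K_1$ and of the fixed petals, and record in every colour whether the element is within distance $n$ of $K_0$. This uses at most $\mu^{10}$ colours, and $\gamma$ is injective on every $W_n(a)\cup K_1$.

A *tag* is a pair in $\{1,\dots,t\}\times\{1,\dots,n\}$. The elements of $B$ are the pairs $(a,w)$, where $a\in A$ and $w$ is a finite or infinite sequence with one tag for each non-rigid element among $a,f(a),\dots$. A rigid $a$ has a single copy, which we identify with $a$ and call rigid. The function $f$ acts on $a$ and deletes the first tag, if there is one.

The projection $\pi\colon B\to A$ commutes with $f$, so it does not increase distances. If $A$ is finite, so is $B$. The colour $\chi(a,w)$ consists of $\gamma(a)$ and the first tag of $w$, if any. The set $C$ of colours has size at most $\mu^{18}$.

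A subset of $B$ is a *cluster* if any two of its elements are within distance $n$ and, for any two non-rigid ones, one is obtained from the other by applying $f$ at most $n$ times. A tuple with set of entries $X$ is *local* if

- **(L1)** $X\setminus K_0$ is a cluster, or
- **(L2)** $X\setminus K_1$ is a cluster, and the projection of each of its elements is within distance $n$ of $K_0$.

Given a relational structure $H$ on $C$, to be chosen below, define
$$B\models R(\bar b)\iff\begin{cases}A\models R(\pi\bar b)&\text{if $\bar b$ is local,}\\ H\models R(\chi\bar b)&\text{otherwise.}\end{cases}$$

**Lemma 3.4.** *For every $H$, the structure $B$ is $\mu^{18}$-plain.*

*Proof.* The colours and shape of a tuple determine whether it is local. If it is not, they also determine its atoms.

Let $\bar b$ be local. Then $X\setminus K_1$ is a cluster. If this cluster has non-rigid elements, let $b_j$ be the one of which the other non-rigid ones are iterates. Otherwise let $b_j$ be any element of the cluster, or any entry if the cluster is empty. The index $j$ can be chosen from the colours and the shape, and $\pi(X)\subseteq W_n(\pi b_j)\cup K_1$.

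Put $b$ in $P_{R,\bar c}$ when $A\models R(\bar a)$ for some tuple $\bar a$ over $W_n(\pi b)\cup K_1$ whose $\gamma$-colours are those in $\bar c$. As $\gamma$ is injective on this set, $R(\bar b)$ holds if and only if $b_j\in P_{R,\chi\bar b}$. ∎

### 3.4. Correctness proof

**Lemma 3.5.** *For some $H$, the structure $B$ satisfies $\varphi$.*

*Proof.* Let $b\in B$, and let $h$ be the witness of $\pi b$, with pattern $p$. If $h$ maps no position of the main component into $K_0$, take $(p,\kappa)$ as in Lemma 3.3(1). Otherwise take it as in Lemma 3.3(2). We call these the first and second cases.

A component of $p$ is *replaced* if it is not the main component and has a free position. The other components are *kept*. A position is *fixed* if it is a rigid position of a kept component, or has the form $f_p^j(x_p)$ with $j\ge0$. The other positions are *moving*. Every fixed position lies in $\operatorname{dom}\kappa$ or in the main component.

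*Candidate embeddings.* For $i\le t$, let $g_i\colon V_p\to A$ agree with $h$ on the kept components and with $h_i$ on the replaced ones. Lift it to $\hat g_i\colon V_p\to B$ as follows.

- A rigid position $v$ goes to $g_i(v)$.
- The position $f_p^j(x_p)$ goes to $f^j(b)$.
- Any other position $v$ goes to $(g_i(v),(i,v)w)$. Here $w$ is the tag sequence of $\hat g_i(f_p(v))$ if $f_p(v)$ is defined, and any sequence of the right length otherwise.

The recursion terminates because no non-rigid position lies on a cycle. The map $\hat g_i$ preserves $f_p$ and the constants, and sends $x_p$ to $b$. Its values on fixed positions do not depend on $i$.

Call $i$ *bad* if the petal of $h_i$ has an element within distance $2n$ of $K_1\cup h(V_p)$, or if $i$ occurs in the first tag of one of $b,\dots,f^{n-1}(b)$ as its first entry. Otherwise call it *good*. The petals are disjoint, so there are at most $\beta(n\mu+n)+n<\mu^4$ bad indices. For good $i$:

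$(*)$ the $g_i$-image of each position in a replaced component is at distance more than $n$ from $K_1\cup h(V_p)$.

In particular, all rigid positions of replaced components are free.

The fixed positions receive distinct colours, since $h$ maps them injectively into $W_n(\pi b)\cup K_1$. For good $i$, a moving position receives a colour that occurs at no other position of $\hat g_i$, and nowhere in $\hat g_{i'}$ for a good $i'\ne i$. For non-rigid positions this follows from the tag, and for rigid ones from the private colours. So $\hat g_i$ is injective.

*Literals on fixed positions are local.* The fixed positions outside $\operatorname{dom}\kappa$ lie in the main component, and their images form a cluster. This gives (L1) in the first case and (L2) in the second.

*Local literals are true when $i$ is good.* A literal of $p$ that uses only kept components projects to its image under $h$, which is true in $A$.

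Suppose instead that it uses a replaced component. By $(*)$, condition (L2) fails, so (L1) holds. By $(*)$ again, every position $v$ of the literal in a kept component has $h(v)\in K_0$. It follows that $v\in\operatorname{dom}\kappa$. In the second case this is the choice of $\kappa$. In the first case, $v$ is a rigid position of a kept component other than the main one. Thus $g_i(v)=h_i(v)$, and the literal projects to its image under $h_i$, which is true in $A$.

*Choosing $H$.* Let $\Gamma_i$ be the image under $\chi\circ\hat g_i$ of those literals of $p$ that contain a moving position. We have shown that $\hat g_i$ is an embedding whenever $i$ is good and $H\models\Gamma_i$. For good indices, the sets $\Gamma_i$ are consistent, have at most $n$ literals, and involve pairwise disjoint sets of atoms.

Cut $\{1,\dots,t\}$ into $\mu^4$ intervals of length $\mu^3$. One of them contains only good indices. If $H$ is uniformly random, the probability that it satisfies no $\Gamma_i$ in that interval is at most
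$$(1-2^{-n})^{\mu^3}\le e^{-\mu^2}.$$
This list of sets $\Gamma_i$ is determined by the kernel, the interval, the colours $\gamma(h(v))$, and the first tags at the fixed positions. As $b$ ranges over $B$, at most $\mu\cdot\mu^4\cdot\mu^{18n}<e^{\mu^2}$ lists arise. By the union bound, some $H$ works for all of them. ∎

We have proved the first part of the following theorem.

**Theorem 3.6.** *If $\varphi$ has a (finite) model, then it has a (finite) $m$-plain model with $m=F_{4n+2}(\mu_0)^{18}$. If $\varphi$ has no constants, $m=\mu_0^{18}$ suffices.*

*Proof.* For the second part, start from the disjoint union of $\mu_0^7$ copies of $A$ and of its witnesses. All kernels with empty domain are then $\mu_0^7$-rich, so the process of Lemma 3.3 performs no step. ∎

## 4. Algorithms for plain models

### 4.1. From plain models to monadic specifications

A *specification* consists of a finite set $\Lambda$ of labels and a finite set $\mathcal Q$ of patterns without literals, in which each position has a set of admissible labels. We write $s$ for a bound on the number of constants and on the number of positions per pattern. A *model* is a $\Lambda$-labelled algebra in which every element is the image of some $x_p$ under an embedding that uses only admissible labels.

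Fix $C=\{1,\dots,m\}$ and a rule. Let a label record the colour of an element and the sets $P_{R,\bar c}$ that contain it. Each labelled algebra then defines a plain structure.

Extend each $p\in\mathcal P$ in all possible ways by the first $n$ iterates of its positions, deciding which of these coincide, and by colours for its original positions. The rule turns each literal of $p$ into a truth value or a condition on one label. Discard the extensions with a false literal, and use the colours and conditions to define the admissible labels.

A labelled algebra is a model of this specification exactly when its plain structure satisfies $\varphi$. We have $s\le n(n+1)$. The numbers $|\mathcal Q|$ and $\log|\Lambda|$, and the logarithm of the number of rules, are all at most $(2m)^{\mathrm{poly}(n)}$.

### 4.2. From algebras to trees

A *code* is a tree whose root has a special label. Every other node has a label in $\Lambda$, a *kind* among *up*, *ray* and *head*, and a set of *marks*. A mark is a constant or the symbol *target*. Each constant marks at most one node. Each non-root node has at most one ray child, and at most one target in its subtree.

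A code defines a partial function $f$ on its non-root nodes. An up node goes to its parent, unless that is the root. A ray node goes to its ray child. A head node goes to the target in its subtree.

Every labelled algebra has a code on the same elements. In a component with a cycle, pick $e$ on the cycle, make it a head child of the root, and mark $f(e)$ as target. In a component without a cycle, pick any $e$ and hang $e,f(e),f^2(e),\dots$ from the root as a path of ray nodes. Every other element $a$ is an up child of $f(a)$.

Conversely, suppose a code has a non-root node and every non-root node has a witness. Then all constants occur, and any total extension of $f$ is a model.

Refine the patterns by deciding the kind of each position and whether it is a target. Keep the refinements in which $f_p$ sends ray positions to ray positions and head positions to targets. A position is now admissible only at nodes with the right kind and marks, and never at the root.

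A *fragment* is a triple $(p,X,v)$ with $\emptyset\ne X\subseteq V_p$ and $v\in X\cup\{\bot\}$. It says that the positions in $X$ are placed in the current subtree, with $v$ at its top. The fragments $(p,V_p,\bot)$ are *full*. The set $\mathcal F$ of fragments has size $|\mathcal Q|\,2^{O(s)}$.

A *split* of $(p,X,v)$ at a node is a set of fragments $(p,X_i,v_i)$ such that the $X_i$ partition $X\setminus\{v\}$, and $v$ is admissible at the node unless $v=\bot$. Wherever $f_p$ is defined, we also require:

- if $v_i$ is an up position, then $f_p(v_i)=v$;
- if $v$ is a ray position, then $f_p(v)$ is one of the $v_i$;
- if $v$ is a head position, then $f_p(v)\in X$.

A *placement* assigns fragments to a finite set of nodes closed under parents. The root gets a full fragment, and at each node of the set the fragments of the children form a split. Placements correspond to embeddings: an embedding gives each node the positions mapped into its subtree, and the three conditions say that $f_p$ is preserved.

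A *lower completion* of a fragment $\alpha$ at a node $b$ is a finite assignment of this form within the subtree of $b$, starting with $\alpha$ at $b$. An *upper completion* starts with a full fragment at the root, assigns $\alpha$ to $b$ and nothing below $b$, and satisfies the split condition everywhere except possibly at $b$. Hence $b$ has a witness if and only if some fragment $(p,X,x_p)$ has both completions at $b$.

### 4.3. Construction of the automaton

A state is a tuple $(\lambda,M,D,D',O)$. Here $\lambda$ is the node's label in the code, $M$ is a set of marks, and $D'\subseteq D$ and $O$ are sets of fragments. The sets $D$ and $O$ promise lower and upper completions.

In an initial state, $\lambda$ is the root label, $O$ is the set of full fragments, and $D\cap O\ne\emptyset$. In every other state, $\lambda$ is not the root label and $D\cap O$ contains a fragment $(p,X,x_p)$.

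A multiset of non-initial states, viewed as children, is *legal* for $(\lambda,M,D,D',O)$ if the following hold.

1. The set of marks in $\lambda$ and the $M$-sets of the children are pairwise disjoint subsets of $M$, and at most one child is a ray. At the root, we impose this only for constants.
2. Each $\alpha\in D$ has a split whose members lie in the $D$-sets of distinct children. The same holds with $D'$ in place of $D$. If $D'=\emptyset$, then the sets $D'$ and $D$ coincide in every child.
3. For each child $y$ and each $\alpha'$ in its $O$-set, some $\alpha\in O$ has a split that contains $\alpha'$ and whose other members lie in the $D$-sets of distinct children other than $y$. We say that these children *justify* $\alpha'$.

**Lemma 4.1.** *Legality for a given state is a disjunction of EU-pairs with $|E|\le(s+2)^2|\mathcal F|$.*

*Proof.* For each legal $E$ within this bound, take the pair $\langle E;U\rangle$, where $U$ consists of the states $q$ such that both $E\uplus\{q\}$ and $E\uplus\{q\}\uplus\{q\}$ are legal. Such a state holds no mark or kind that condition 1 restricts to one child, and its $O$-set is justified within $E$. So every multiset satisfying the pair is legal.

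Conversely, take a legal multiset. Put in $E$ the at most $s+2$ children that hold a restricted mark or kind, and at most $2s|\mathcal F|$ children that supply the splits of condition 2.

For each $\alpha'$ in the $O$-set of some child, add one justifying set. For each member $y$ of that set whose own $O$-set contains $\alpha'$, also add a justifying set that avoids $y$. This adds at most $s(s+1)$ children per fragment. Now the $O$-set of every child $y$ is justified within $E\setminus\{y\}$. Thus $E$ is legal, and all remaining children are in $U$. ∎

These pairs are the transitions from a state on its own label. The accepting states are those with $D'=\emptyset$. For finite satisfiability we take no accepting states.

### 4.4. Size and correctness

**Proposition 4.2.** *The existence of a (finite) model of a specification is decidable in time exponential in a polynomial of $|\mathcal Q|$, $2^s$ and $\log|\Lambda|$.*

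*Proof.* The automaton has $|\Lambda|\,2^{O(s+|\mathcal F|)}$ states. By Lemma 4.1, its transitions can be listed within the stated time. By Lemma 2.2, it remains to prove it correct.

Take an accepting run. Condition 1 makes the tree a code. For $\alpha\in D$ at a node, follow the splits of condition 2 downwards, using the split for $D'$ whenever the current fragment is in $D'$. An infinite path of this assignment would pass a node with $D'=\emptyset$. From the next node on, its fragments would all lie in $D'$, contradicting acceptance. The assignment is finitely branching, hence finite, and is a lower completion.

By condition 3 and induction on depth, every fragment in $O$ has an upper completion. So every non-root node has a witness. The condition on initial states ensures that there is such a node.

Conversely, take the code of a model. At each node let $M$ be the set of marks in its subtree, and let $D$ and $O$ be the sets of all fragments having a lower and an upper completion, respectively. For each $\alpha\in D$, fix the first split of a lower completion of least height.

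Put $D'=\emptyset$ at the root. If $D'$ is empty at a node, put $D'=D$ at its children. Otherwise let $D'$ at a child consist of the fragments that it receives from the fixed splits of the parent's $D'$. This is a run. Along a branch, the largest height in $D'$ decreases until $D'$ is empty, so the run accepts. The code of a finite model has no infinite branch, so it is also accepted when there are no accepting states. ∎

Trying every rule in Section 4.1, we obtain:

**Theorem 4.3.** *Whether $\varphi$ has a (finite) $m$-plain model is decidable in time $2^{(2m)^{\mathrm{poly}(n)}}$.*

## 5. Application to the Shelah class

Theorems 3.6 and 4.3 place both problems in ACKERMANN. We now prove the matching lower bound.

There is only one universal variable. We simulate a second one by forcing an element to have one child, that is, one preimage under $f$, for each time in a long interval. A child refers to its time through a tuple of elements that have already been enumerated. Its own children check that this reference is unambiguous.

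### 5.1. Naming times

Fix $k\ge1$. Each *time* $i=1,2,\dots$ has a *name* $\bar t(i)=(t_1,\dots,t_k)$ and *starts* $\bar s(i)=(s_0,\dots,s_k)$. At time 1, all $t_d$ are $0$ and all $s_d$ are $1$. If $t_d=s_{d-1}$ for all $d$, the current time is the last one, denoted $N$. Otherwise let $d$ be the largest index with $t_d\ne s_{d-1}$. The data at time $i+1$ are then
$$t'_e=\begin{cases}t_e&e<d\\ t_d+1&e=d\\ 0&e>d\end{cases}\qquad s'_e=\begin{cases}s_e&e<d\\ i+1&e\ge d.\end{cases}\tag{1}$$

Names increase lexicographically. At time $i$ we have $s_0=1$, $s_k=i$ and $0\le t_d\le s_{d-1}\le i$. The times whose names share their first $d$ entries form an interval, a *$d$-block*, and $s_d$ is its first time.

A $(d-1)$-block starting at time $u$ consists of $u+1$ consecutive $d$-blocks. By downward induction on $d$, a $d$-block starting at $u$ ends at $F_{k-d}(u)-1$. Hence
$$N=F_k(1)-1.$$

### 5.2. Construction of the sentence

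We use one constant $0$ and write $j$ for $f^j(0)$. There are unary predicates $S$ and $T$, and binary predicates $\preceq$ and $L_d,P_d,Q_d$ for $1\le d\le k$. Elements of $T$ are called *clocks*. Define
$$\mathrm{Car}(x,\bar t)=\bigwedge_d\bigl(L_d(x,t_d)\wedge\neg L_d(x,f(t_d))\bigr),\qquad \mathrm{St}_d(s,t,z)=P_d(s,z)\wedge Q_d(t,z).$$
We read the first formula as "$x$ carries $\bar t$". The second will say that $z$ starts the $d$-block numbered $t$ within the $(d-1)$-block starting at $s$.

Fix a tiling system, that is, a finite set of tiles with horizontal and vertical constraints and a corner tile. Add one binary predicate per tile. The sentence $\varphi_k$ states the following for every $x$.

**(A1)** $S(0)$ and $0\ne1$. If $S(x)$, then $S(f(x))$, and $x\preceq1\leftrightarrow(x=0\vee x=1)$, and $\mathrm{St}_d(1,0,x)\leftrightarrow x=1$ for all $d$. The corner tile is at $(0,1)$.

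**(A2)** If $S(x)$, or if $x$ is a clock that does not carry $(0,\dots,0)$, then $x$ has a clock child carrying $(0,\dots,0)$.

**(A3)** If $x$ is a clock, there are $t_1,\dots,t_k,s_1,\dots,s_k\in S$ such that, writing $s_0=1$, $u=s_k$ and $z=f(x)$:

- **(a)** $x$ carries $\bar t$, and $t_d\preceq s_{d-1}$ and $\mathrm{St}_d(s_{d-1},t_d,s_d)$ hold for all $d$.
- **(b)** $\neg(f(u)\preceq u)$, and $L_d(z,f(u))\to L_d(z,u)$ for all $d$.
- **(c)** If $S(z)$, then $z\preceq f(u)\leftrightarrow(z=f(u)\vee z\preceq u)$.
- **(d)** Suppose $d$ is the largest index with $t_d\ne s_{d-1}$. Let $\bar t',\bar s'$ be the terms given by (1), with $u$ for $i$ and $f$ for the successor. If $S(z)$, then $\mathrm{St}_e(s'_{e-1},t'_e,z)\leftrightarrow z=f(u)$ for all $e\ge d$. If $S(z)$ or $z$ does not carry $\bar t'$, then $z$ has a clock child carrying $\bar t'$.
- **(e)** If $S(z)$ and $f(z)\ne z$, then each of $(z,u)$, $(f(z),u)$ and $(z,f(u))$ has exactly one tile, and these tiles respect the constraints.

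Item (d) is a conjunction over the $k$ possible values of $d$. All existential quantifiers occur positively. So $\varphi_k$ is equivalent to a $\forall\exists^*$ sentence of polynomial size with one constant.

### 5.3. Correctness proof

**Lemma 5.1.** *If the system tiles the quadrant, then $\varphi_k$ has a finite model.*

*Proof.* Let $S=\{0,\dots,N+1\}$, with $f$ the successor and $f(N+1)=N+1$. Let $\preceq$ be the usual order. For a time $z$, let $P_d(s,z)$ mean that $s_{d-1}(z)=s$ and $s_d(z)=z$, and let $Q_d(t,z)$ mean that $t_d(z)=t$. Both are false for other $z$. For every time $i$, the formula $\mathrm{St}_d(s_{d-1}(i),t_d(i),z)$ then holds exactly for $z=s_d(i)$.

The clocks are the sequences $(z,j_1,\dots,j_r)$ with $z\in S$, $r\ge1$ and $N\ge j_1>\dots>j_r\ge1$. The function $f$ deletes the last entry. For such a clock $x$, let $L_d(x,v)$ hold exactly when $v\in S$ and $v\le t_d(j_r)$. Then $x$ carries $\bar t(j_r)$ and no other name. Let $L_d(z,\cdot)$ be empty for $z\in S$. Copy the tiling, with its corner at $(0,1)$.

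Axioms (A1) and (A2) hold. Axiom (A3) holds with the witnesses $\bar t(j_r)$ and $\bar s(j_r)$. In particular, (d) requests a sibling only when $j_r<N$ and either $r=1$ or $j_r+1<j_{r-1}$, and then that sibling exists. ∎

**Lemma 5.2.** *If $\varphi_k$ has a model, then the system tiles the $N\times N$ square.*

*Proof.* We prove the following statements by induction on $i\in\{1,\dots,N\}$.

1. The elements $0,\dots,i$ are distinct. For $z\in S$ and $1\le j\le i$, we have $z\preceq j$ if and only if $z\in\{0,\dots,j\}$, and $\mathrm{St}_d(s_{d-1}(j),t_d(j),z)$ if and only if $z=s_d(j)$.
2. Every $z\in S$ has a clock child carrying $\bar t(i)$.
3. A clock carrying $\bar t(i)$ carries no other name $\bar t(j)$ with $j\le N$. Its witnesses in (A3) are necessarily $\bar t(i)$ and $\bar s(i)$.

*Statements 1 and 2.* For $i=1$ they follow from (A1) and (A2). Let $i>1$ and $z\in S$. By induction, $z$ has a clock child whose witnesses are $\bar t(i-1)$ and $\bar s(i-1)$. Since $0,\dots,i-1$ are distinct, the terms in (d) denote $\bar t(i)$ and $\bar s(i)$.

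Item (b) gives $\neg(i\preceq i-1)$, so $i\notin\{0,\dots,i-1\}$. Item (c) gives the equivalence for $\preceq$. Item (d) gives the equivalences for $\mathrm{St}_e$ with $e\ge d$, and those with $e<d$ are the same as at time $i-1$. Item (d) also gives statement 2.

*Statement 3.* Let $x$ be a clock carrying $\bar t(i)$. By statement 3 for earlier times, $x$ carries no earlier name. If $i>1$, then (A2) gives it a clock child carrying $\bar t(1)$. By (d), a clock child carrying $\bar t(j)$ with $j+1<i$ yields one carrying $\bar t(j+1)$. Applying (b) to all these children gives
$$L_d(x,j+1)\to L_d(x,j)\qquad(1\le j<i).$$
Hence, for each $d$, at most one $v\in\{0,\dots,i\}$ satisfies $L_d(x,v)\wedge\neg L_d(x,v+1)$. This element is $t_d(i)$.

Suppose $x$ also carries $\bar t(j)$ with $j\ne i$, and let $d$ be the first index where the two names differ. The two times lie in the same $(d-1)$-block, so both entries are at most $s_{d-1}(i)\le i$. This contradicts the uniqueness of $v$.

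Now consider witnesses for (A3) at $x$, and suppose inductively that $s_{d-1}=s_{d-1}(i)$. Since $t_d\in S$ and $t_d\preceq s_{d-1}$, statement 1 puts $t_d$ in $\{0,\dots,i\}$. Uniqueness gives $t_d=t_d(i)$. Statement 1 applied to $\mathrm{St}_d(s_{d-1},t_d,s_d)$ then gives $s_d=s_d(i)$. This completes the induction.

Item (e) therefore applies to every $(z,u)\in\{0,\dots,N-1\}\times\{1,\dots,N\}$, and these pairs are distinct. They form the required tiling. ∎

**Theorem 5.3.** *Satisfiability and finite satisfiability for the Shelah class are ACKERMANN-complete. Hardness holds for the prefix $\exists\forall\exists^*$ with relations of arity at most two.*

*Proof.* By Theorems 3.6 and 4.3, both problems are decidable in time elementary in $F_{4n+2}(\mu_0)$, and hence belong to ACKERMANN.

For hardness, let a deterministic machine decide a language in time $F_\omega(g(|w|))$, with $g$ primitive recursive. The standard encoding of computations [BGG97] gives a tiling system for each input $w$. It tiles the quadrant if $w$ is accepted. If $w$ is rejected within $\tau$ steps, it fails to tile a square of side $O(\tau+|w|)$.

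Since $F_{j+1}(1)\ge F_j(j+2)$, we can choose $k$ primitive recursively so that $F_k(1)-1$ exceeds this side. By Lemmas 5.1 and 5.2, $\varphi_k$ has a finite model if $w$ is accepted, and no model otherwise. ∎

Statements 2 and 3 also show that every model of $\varphi_k$ has an element with at least $F_k(1)-1$ children. So no primitive recursive bound on the arity of the trees could have been assumed in Section 4.

## 6. Application to the prefix $\forall\exists^*$

**Theorem 6.1.** *Satisfiability and finite satisfiability for $[\forall\exists^*,\mathit{all},(1)]_=$ are 2EXPTIME-complete.*

*Proof.* The upper bound follows from Theorems 3.6 and 4.3 with $m=2^{\mathrm{poly}(n)}$.

For the lower bound, we use that 2EXPTIME equals alternating exponential space [CKS81]. Take an alternating machine that always halts and has two successors for each non-final configuration. Its configurations on the given input are cyclic words of length $2^r$, with $r$ polynomial. Cell $u$ of successor $j\in\{1,2\}$ is a function of $j$ and of cells $u-1,u,u+1$.

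We use unary predicates $C_0,C_1,C_2$ for initial configurations, first successors and second successors. The sentence requires an element in $C_0$, and $f(y)\ne y$ for each configuration $y$. The atom $R_\sigma(y,z_1,\dots,z_r)$ says that cell $u$ of $y$ holds $\sigma$, where $z_i$ is $y$ or $f(y)$ according to bit $i$ of $u$.

Further unary predicates give levels $0,\dots,r$ and $r$ bits. Configurations have level $0$. An element of level $i<r$ must have two children of level $i+1$ that copy its first $i$ bits and differ on the next one. So for every configuration $y$ and address $u$, some $x$ of level $r$ has bits $u$ and $f^r(x)=y$.

For each $x$ of level $r$, with bits $u$ and $y=f^r(x)$, the sentence requires:

- cell $u$ of $y$ holds exactly one symbol, which does not contain the rejecting state;
- if $y\in C_0$, this is the symbol of the initial configuration;
- if $y\in C_j$ with $j\ge1$, it is obtained from cells $u-1,u,u+1$ of $f(y)$ by move $j$;
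- if it contains an existential state, $y$ has a child in $C_1$ or in $C_2$, and if it contains a universal state, $y$ has a child in each.

The tuples $\bar z$ needed here are determined by $x$ through formulas of polynomial size, so they can be quantified existentially. The result is a $\forall\exists^*$ sentence without constants.

In any model, following the required children from an element of $C_0$ gives an accepting computation tree. Conversely, an accepting computation tree gives a finite model: attach an address tree to each configuration, and map the initial configuration to a new fixed point of $f$. ∎

## 7. Conclusion

The table summarises the results. Each entry holds for both satisfiability and finite satisfiability, with equality and one unary function.

| Prefix | Relations | Complexity |
|---|---|---|
| $\forall\exists^*$ | arbitrary | 2EXPTIME-complete |
| $\exists\forall\exists^*$ | arity at most two | ACKERMANN-complete |
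| $\exists^*\forall\exists^*$ | arbitrary | ACKERMANN-complete |

The same EU-automaton gives all three upper bounds. The gap between them comes from the orbits of constants, whose elements cannot be duplicated and must be covered by kernels. We leave open the exact complexity for a fixed number of existential quantifiers.
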